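\documentclass[a4paper]{article}

\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qr}{\operatorname{qr}}
\newcommand{\sqr}{\operatorname{strong-qr}}
\newcommand{\bound}{\operatorname{bound}}
\newcommand{\sbound}{\operatorname{strong-bound}}
\newcommand{\arity}{\operatorname{arity}}
\newcommand{\op}[1]{\text{\normalfont\textsc{#1}}}

\title{A Short Proof of Weak Quantifier Elimination by Color Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Bannach and Tantau showed that, on finite structures with built-in
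  arithmetic, certain syntactically \emph{weak} quantifiers can be
  removed from a first-order formula: There is an equivalent formula
  whose quantifier rank and number of variables are bounded in terms
  of the other quantifiers and the arity of the signature. Their proof
  takes the formula through a long series of normal forms. We give a
  short, self-contained proof that needs no normal form. It tests all
  inequalities on colors and then replaces each weak quantifier, where
  it stands, by a disjunction over the colors. A single induction
  covers existential and universal weak quantifiers together, and the
  factor in the bound on the quantifier rank drops from three to two.
\end{abstract}

\section{Introduction}

The quantifier rank of a formula and its number of variables bound the
depth and the size of the circuits that evaluate it. The obvious
formula for a problem can be wasteful in both respects. For example,
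\[
  \exists x_1\cdots\exists x_k\,\bigl(\textstyle\bigwedge_{i\neq j}
  x_i\neq x_j\land\bigwedge_{i=1}^k P_i x_i\bigr)
\]
says that the sets $P_1,\dots,P_k$ have distinct representatives, and
it nests $k$ quantifiers to do so. Yet the variables interact only
through inequalities. If addition and multiplication are available,
the color coding method of Alon, Yuster, and Zwick~\cite{AYZ} yields
an equivalent formula whose quantifier rank does not depend on~$k$.

Bannach and Tantau~\cite{BT} found a general syntactic reason for
this. Roughly, they call $\exists x$ \emph{weak} if $x$ stays out of
the universal subformulas and if, inequalities apart, no conjunction
uses $x$ on both sides. The other quantifiers are \emph{strong}. Their
main theorem \cite[Theorem~3.5]{BT} turns every formula $\phi$ in
negation normal form over an arithmetic signature $\tau$ into an
equivalent $\phi'$ with
\begin{align*}
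  \qr(\phi')&\le 3\cdot\sqr(\phi)+O(\arity(\tau)),\\
  |\bound(\phi')|&\le|\sbound(\phi)|+O(\arity(\tau)),
\end{align*}
where the right-hand sides count strong quantifiers only. A second
theorem \cite[Theorem~3.6]{BT} also admits the dual, universal weak
quantifiers.

\paragraph*{Our Contributions I: Elimination Without Normal Forms.}

The proof in~\cite{BT} flattens the formula, collects the weak
quantifiers in blocks, rewrites the literals, moves the inequalities
next to the blocks, and completes the inequalities by a case
distinction over set partitions. It then applies a separate theorem on
color predicates to each block.

We replace all of this by two steps. First, we choose a coloring
$\chi$ and change \emph{every} inequality $x\neq y$ of the existential
part of the formula to $\chi(x)\neq\chi(y)$. Second, we guess the
color of each weak variable by a finite disjunction. Once the color of
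$x$ is known, the inequalities no longer need $x$ itself. Weakness now
says that no conjunction needs $x$ on both sides, so the value of $x$
can be chosen right at the literals that use it. A literal contains
only boundedly many variables, and this gives both bounds.

\paragraph*{Our Contributions II: One Argument for Both Kinds of Quantifiers.}

In~\cite{BT}, mixing existential and universal weak quantifiers
requires another round of transformations. Here it costs one case
distinction, so Theorem~\ref{thm-main} states the mixed version
directly. Its rank bound has the factor $2$ instead of~$3$, simply
because we store the two parameters of the hash function in one
variable. The proof also covers inequalities between a weak and a
strong variable, which need care (Remark~\ref{rem-mixed}). The only
outside result it uses is Chebyshev's lower bound on the number of
primes.

\paragraph*{Related Work.}

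The notion of weakness, the statements of Theorems~\ref{thm-colors}
and~\ref{thm-main} (up to the constants), and the small witness
argument are due to Bannach and Tantau. We know of no proof of their
elimination theorem other than theirs. All statement numbers and
comparisons refer to the arXiv version of~\cite{BT} from January 2019;
we have not checked them against the later journal version.

Chen, Flum, and Huang~\cite{CFH} introduced color coding as a means of
lowering the quantifier rank. The definition of hash values by a fixed
formula and the treatment of small structures come from their paper.
The hash functions are those of Fredman, Koml\'os, and
Szemer\'edi~\cite{FKS}.

Our first step is borrowed from database theory. Papadimitriou and
Yannakakis~\cite{PY} evaluate acyclic conjunctive queries by testing
inequalities on colors and everything else on the actual values.
Koutris et al.~\cite[Section~5]{KMRS} extend this to all conjunctive
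queries, and Abo Khamis et al.~\cite{ANOS} express it as a disjunction
over the colors of the variables. Our second step is a form of the
classical technique of pushing quantifiers inward, or
\emph{miniscoping}; see~\cite{CM} for a recent study. What we add is
the observation that, after the first step, weakness is just the
condition that lets a quantifier be pushed all the way to the
literals.

\paragraph*{Organization of this Paper.}

Section~\ref{sec-tools} fixes the terminology and proves three
standard lemmas. Section~\ref{sec-elim} contains the elimination
theorems, and Section~\ref{sec-apply} records what they mean for
parameterized problems.

\section{Describing Colorings by Formulas}\label{sec-tools}

\paragraph*{Logical Terminology.}

We work in the setting of~\cite{BT}. Let $[n]=\{0,\dots,n-1\}$. An
\emph{arithmetic signature} $\tau$ consists of finitely many relation
and constant symbols, among them $<$, $\op{add}$, $\op{mult}$,
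and~$0$, and of the unary function symbol $\op{succ}$. Every structure
is finite. We identify its universe with some $[n]$, on which these
five symbols have their usual meaning, with $\op{succ}(n-1)=n-1$. The
\emph{numeral} $\overline{j}=\op{succ}^j(0)$ thus denotes
$\min\{j,n-1\}$. The largest arity of a relation symbol is
$\arity(\tau)\ge3$. As a term contains at most one variable, a literal
contains at most $\arity(\tau)$ variables.

Formulas may have free variables. We write $\qr(\phi)$ for the
quantifier rank of $\phi$ and $\bound(\phi)$ for its set of bound
variables. In \emph{negation normal form}, only atoms are negated. An
\emph{inequality} is a literal $x\neq y$ in which $x$ and $y$ are
variables, and all other literals are \emph{proper}. The symbols
$\top$ and $\bot$ stand for $0=0$ and $0\neq0$. Every $O(1)$ below is
an absolute constant.

\paragraph*{Small Structures and Small Witnesses.}

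The first lemma allows us to ignore small universes.

\begin{lemma}\label{lem-small}
  Suppose that $\phi^*(x_1,\dots,x_t)$ expresses a property of
  $\tau$-structures with $t$ distinguished elements on all universes
  of size greater than some $N\ge1$. Then a formula with the same
  quantifier rank and the same bound variables expresses the property
  on all finite universes.
\end{lemma}

\begin{proof}
  The literal $\overline{j-1}\neq\overline{j}$ says that there are
  more than $j$ elements. Hence a structure of size $n\le N$ with its
  distinguished elements is described completely by a quantifier-free
  formula: State the size and, using numerals, the values of the
  constants and of the $x_i$ and the truth value of every relation on
  every tuple. Let $\beta$ be the disjunction of the finitely many
  such descriptions for which the property holds, and take
  $(\overline{N-1}\neq\overline{N}\land\phi^*)\lor\beta$.
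\end{proof}

\begin{lemma}\label{lem-witness}
  Let $\psi$ be built by $\land$, $\lor$, and $\exists$ from arbitrary
  formulas, called its \emph{leaves}. Suppose that $\psi$ is true in a
  structure under some assignment. Then we can select some occurrences
  of leaves, each with one assignment that satisfies it, such that
  $\psi$ stays true under every replacement of leaves that keeps the
  selected ones true under their assignments.
\end{lemma}

\begin{proof}
  Descend from the root. Enter both sides of a conjunction and one
  true side of a disjunction, and fix a witness at each quantifier. No
  leaf is reached twice. Select those that are reached, with the
  assignments under which they are reached. The same choices verify
  $\psi$ after the replacement.
\end{proof}

\paragraph*{Hash Functions.}

For a number $m\ge1$ of colors, which will be clear from the context,
and for $h\ge1$ let
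\[
  \chi_h(a)=\bigl(h\cdot a\bmod\lfloor\sqrt h\rfloor\bigr)\bmod m .
\]

\begin{lemma}\label{lem-hash}
  Let $k\ge1$ and $m=k^2$. For all sufficiently large $n$ and every
  $X\subseteq[n]$ with $|X|\le k$ there is an $h$ with $1\le h<n$ such
  that $\chi_h\colon[n]\to[m]$ is onto and is injective on~$X$.
\end{lemma}

\begin{proof}
  The product of the differences $b-a$ over all $a<b$ in $X$ is at
  most $n^m$, so it has at most $m\log_2n$ prime divisors. By
  Chebyshev's bound \cite[Theorem~7]{HW}, there are $\Omega(x/\log x)$
  primes up to~$x$. For large $n$ we therefore find a prime $p$ with
  $m<p\le\sqrt n-1$ that divides none of the differences.

  Consider $h=p^2+q$ with $1\le q<p$. Then $h<(p+1)^2\le n$ and
  $\chi_h(a)=(qa\bmod p)\bmod m$. This map is onto, since
  multiplication by $q$ permutes the residues modulo~$p$. If it gives
  two elements $a\neq b$ of $X$ the same color, then
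  $q(a-b)\equiv jm\pmod p$ for an integer $j$ with
  $0<|j|\le(p-1)/m$, and $j$ determines~$q$. So at most
  $\binom k2\cdot2(p-1)/m<p-1$ values of $q$ cause a collision in~$X$,
  and some value causes none.
\end{proof}

One fixed formula $\op{hash}(h,m,a,i)$ expresses ``$h,m\ge1$ and
$\chi_h(a)=i$.'' Indeed, remainders and $p=\lfloor\sqrt h\rfloor$ are
definable from $<$, $\op{add}$, and $\op{mult}$, and $ha$ can be
replaced by $(h\bmod p)(a\bmod p)<p^2\le h$, so that no intermediate
value leaves the universe. Let $\rho$ be the quantifier rank of this
formula.

On universes of size greater than $m$, we write $\chi_h(t)=i$ for
$\op{hash}(h,\overline m,t,\overline i)$, where $t$ is a term and
$i\in[m]$. Comparisons such as $\chi_h(x)\neq i$ and
$\chi_h(x)\neq\chi_h(y)$ are Boolean combinations of these formulas,
so they also have rank~$\rho$. We always choose $h$, the variables
$v_1,v_2,\dots$, and the bound variables of $\op{hash}$ to be distinct
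from each other and from the variables of the formula being
translated. Finally, let
\[
  \op{onto}(h)=\textstyle\bigwedge_{i\in[m]}\exists v_1\,(\chi_h(v_1)=i).
\]
Note that $\op{onto}(h)$ implies $h\ge1$.

\section{Eliminating Colors and Weak Quantifiers}\label{sec-elim}

\subsection{Color Predicates}

We begin with the theorem on color predicates
\cite[Theorem~3.1]{BT}. The main proof does not use it, but it shows
the three lemmas at work. A \emph{$k$-coloring} of a structure is a
map $f$ from its universe to $\{1,\dots,k\}$. It interprets new unary
symbols $C_1,\dots,C_k$ by $C_i=f^{-1}(i)$.

\begin{theorem}\label{thm-colors}
  Let $\tau$ be arithmetic and let $\phi$ be a formula over
  $\tau\cup\{C_1,\dots,C_k\}$ in negation normal form, with no $C_i$
  in the scope of a universal quantifier. Then ``some $k$-coloring
  satisfies $\phi$'' is expressed by a $\tau$-formula $\phi'$ with
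  $\qr(\phi')\le\qr(\phi)+O(1)$ and
  $|\bound(\phi')|\le|\bound(\phi)|+O(1)$.
\end{theorem}

\begin{proof}
  The formula $\phi$ is built by $\land$, $\lor$, and $\exists$ from
  $\tau$-formulas and from at most $\ell$ occurrences of literals
  $C_it$ or $\neg C_it$, for some $\ell\ge1$. Let $m=\ell^2$. For
  $g\colon[m]\to\{1,\dots,k\}$, obtain $\phi^g$ by replacing each
  $C_it$ by $\bigvee_{j\in g^{-1}(i)}\chi_h(t)=j$. Then
  $\exists h\,(h\neq0\land\bigvee_g\phi^g)$ meets the bounds and says
  that some coloring $g\circ\chi_h$ satisfies~$\phi$.

  Now suppose that an arbitrary coloring $f$ satisfies $\phi$. By
  Lemma~\ref{lem-witness}, so does every coloring that agrees with $f$
  on a certain set $X$ of at most $\ell$ elements. On a large
  universe, Lemma~\ref{lem-hash} gives a $\chi_h$ that is injective
  on~$X$, and then some $g\circ\chi_h$ agrees with $f$ on~$X$.
  Lemma~\ref{lem-small} handles the small universes.
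\end{proof}

\subsection{Weak Quantifiers}

For a formula $\psi$ in negation normal form, let $\widetilde\psi$ be
the negation normal form of $\neg\psi$.

\begin{definition}[\cite{BT}]\label{def-weak}
  Let $\psi$ be in negation normal form. The leading quantifier of
  $\exists x\,\psi$ is \emph{weak} if the occurrences of $x$ that it
  binds satisfy two conditions:
  \begin{enumerate}
  \item[\normalfont(W1)] None of them lies in a subformula of $\psi$
    that starts with a universal quantifier.
  \item[\normalfont(W2)] There is no subformula $\alpha\land\beta$ of
    $\psi$ such that $x$ occurs both in a proper literal of $\alpha$
    and in a proper literal of~$\beta$.
  \end{enumerate}
  The leading quantifier of $\forall x\,\psi$ is \emph{weak} if that
  of $\exists x\,\widetilde\psi$ is. All other quantifiers are
  \emph{strong}. We write $\sqr(\phi)$ for the largest number of
  nested strong quantifiers in $\phi$, and $\sbound(\phi)$ for the set
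  of variables bound by strong quantifiers.
\end{definition}

\begin{theorem}\label{thm-main}
  Let $\tau$ be arithmetic. From every $\tau$-formula $\phi$ in
  negation normal form one can compute a $\tau$-formula $\phi'$ such
  that
  \begin{enumerate}
  \item $\phi$ and $\phi'$ are equivalent on all finite structures,
  \item $\qr(\phi')\le2\cdot\sqr(\phi)+\arity(\tau)+O(1)$, and
  \item $|\bound(\phi')|\le|\sbound(\phi)|+\arity(\tau)+O(1)$.
  \end{enumerate}
\end{theorem}

This contains both Theorem~3.5 and Theorem~3.6 of~\cite{BT}. The
former counts all universal quantifiers as strong, which can only
increase the right-hand sides.

An example shows the whole construction. As in~\cite{BT}, a dot marks
a weak variable. With $\theta=\forall w\,Ezw$, the formula
\[
  \exists\dot x\,\exists\dot y\,\bigl(\dot x\neq\dot y\land P\dot x
  \land\exists z\,(E\dot yz\land\dot x\neq z\land\theta)\bigr)
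\]
will become
\begin{align*}
  \exists h\,\Bigl(\op{onto}(h)\land
  \textstyle\bigvee_{i\in[m]}\bigvee_{j\in[m]}\bigl(
  &i\neq j\land\exists v_1\,(\chi_h(v_1)=i\land Pv_1)\land{}\\
  &\exists z\,(\exists v_1\,(\chi_h(v_1)=j\land Ev_1z)
    \land i\neq\chi_h(z)\land\theta^*)\bigr)\Bigr).
\end{align*}
Here $i$ and $j$ are the colors of $\dot x$ and $\dot y$, and
$\theta^*$ is obtained from $\theta$ by recursion.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  Let $r=\arity(\tau)$ and $K=1+r+\rho$. Let $V$ consist of $h$,
  $v_1,\dots,v_r$, and the bound variables of $\op{hash}$. By
  Lemma~\ref{lem-small}, it suffices to find a formula $\phi^*$
  without new free variables that is equivalent to $\phi$ on all
  sufficiently large structures and satisfies
  \begin{equation}\label{eq-goal}
    \qr(\phi^*)\le2\cdot\sqr(\phi)+K,\qquad
    \bound(\phi^*)\subseteq\sbound(\phi)\cup V.
  \end{equation}
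  We use induction on the number of quantifiers in~$\phi$, with the
  same set $V$ throughout.

  \subparagraph*{Preliminaries.}

  Literals can stay as they are, and the requirements carry over to
  conjunctions and disjunctions. So we may assume that $\phi$ starts
  with a quantifier. We may also assume that it is existential, since
  otherwise we can take $\phi^*=\neg(\widetilde\phi)^*$.

  Cut the syntax tree of $\phi$ at its outermost universal
  quantifiers. The part above the cut, the \emph{existential part}, is
  built by $\land$, $\lor$, and $\exists$ from three kinds of leaves:
  inequalities, proper literals, and formulas $\theta$ that start
  with~$\forall$. Each $\theta$ has a translation $\theta^*$ by
  induction. Give every weak quantifier of the existential part its
  own fresh variable. From now on, only these variables are called
  weak. By (W1), none of them occurs in any~$\theta$.

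  Suppose that some leaf $\theta$ lies below no strong quantifier.
  Then no quantifier above it binds one of its free variables. As
  $\phi$ is monotone in its leaves,
  \[
    \phi\equiv\phi[\bot]\lor(\theta\land\phi[\top]),
  \]
  where the brackets show what replaces this leaf. The formulas
  $\phi[\bot]$, $\theta$, and $\phi[\top]$ have fewer quantifiers
  than~$\phi$, and no weak quantifier has become strong in them, so we
  are done by induction. Hence we may assume that \emph{every leaf
  $\theta$ lies below at least one strong quantifier.}

  \subparagraph*{Step I: Testing Inequalities on Colors.}

  Let $k\ge1$ be at least twice the number of inequality leaves, and
  let $m=k^2$. For a subformula $\psi$ in the existential part, obtain
  $\widehat\psi$ by replacing each inequality leaf $x\neq y$ by
  $\chi_h(x)\neq\chi_h(y)$, whether or not $x$ and $y$ are weak.

  \begin{claim}\label{claim-one}
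    On sufficiently large structures,
    $\phi\equiv\exists h\,(\op{onto}(h)\land\widehat\phi)$.
  \end{claim}

  \begin{proof}
    Elements of different colors are different, so the right-hand side
    implies $\phi$ by monotonicity. Conversely, let $\phi$ be true and
    apply Lemma~\ref{lem-witness}. The selected inequalities compare
    at most $k$ elements in total. By Lemma~\ref{lem-hash}, some
    $\chi_h$ is onto and is injective on these elements. For this $h$,
    the selected leaves stay true in $\widehat\phi$, so $\widehat\phi$
    is true.
  \end{proof}

  \subparagraph*{Step II: Replacing Weak Variables by Their Colors.}

  Let $\psi$ be a subformula in the existential part, and let $W$ be
  the set of weak variables quantified above it. For each map
  $c\colon W\to[m]$ we define a formula $\psi^c$ without weak
  variables:
  \begin{align*}
    (\alpha\land\beta)^c&=\alpha^c\land\beta^c,
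    &(\alpha\lor\beta)^c&=\alpha^c\lor\beta^c,\\
    (\exists y\,\alpha)^c&=\exists y\,\alpha^c
      \quad\text{for strong $\exists y$},
    &(\exists\dot x\,\alpha)^c
    &=\textstyle\bigvee_{i\in[m]}\alpha^{c[\dot x\mapsto i]},\\
    (x\neq y)^c&=\bigl(\langle x\rangle\neq\langle y\rangle\bigr),
    &\theta^c&=\theta^*.
  \end{align*}
  Here $\langle x\rangle$ is the number $c(x)$ if $x\in W$ and is
  $\chi_h(x)$ otherwise. A comparison of two numbers stands for $\top$
  or~$\bot$. Finally, for a proper literal $\lambda$ whose weak
  variables are $\dot x_1,\dots,\dot x_j$, where $0\le j\le r$, let
  \[
    \lambda^c=\exists v_1\cdots\exists v_j\,\bigl(
    \textstyle\bigwedge_{i=1}^j\chi_h(v_i)=c(\dot x_i)\land
    \lambda[v_1/\dot x_1,\dots,v_j/\dot x_j]\bigr).
  \]

  \begin{claim}\label{claim-two}
    Fix a structure of sufficiently large size $n$, a value of $h$
    with $\op{onto}(h)$, and values for the other variables
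    outside~$W$. Then $\psi^c$ is true if, and only if, $\widehat\psi$
    is true under some assignment $a\colon W\to[n]$ with
    $\chi_h\circ a=c$.
  \end{claim}

  \begin{proof}
    We use induction on~$\psi$. Since $\chi_h$ is onto, every variable
    in $W$ can be given a value of its prescribed color. For literals
    the claim therefore restates the definition, and for a leaf
    $\theta$ it restates $\theta^*\equiv\theta$. The existential
    choice of $a$ commutes with $\lor$ and with a strong $\exists y$.
    For $\exists\dot x$, choosing a value amounts to choosing a
    color~$i$ and then a value of that color.

    This leaves $\psi=\alpha\land\beta$. An assignment that satisfies
    $\widehat\psi$ satisfies both conjuncts, which gives one
    direction. For the other, let $\alpha^c$ and $\beta^c$ be true. By
    induction, $\widehat\alpha$ and $\widehat\beta$ are true under
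    assignments $a_\alpha$ and $a_\beta$ that both have the
    colors~$c$. Put
    \[
      a(\dot x)=\begin{cases}
        a_\alpha(\dot x)&\text{if $\dot x$ occurs in a proper literal of $\alpha$,}\\
        a_\beta(\dot x)&\text{otherwise.}
      \end{cases}
    \]
    Then $a$ also has the colors~$c$. It agrees with $a_\alpha$ on the
    variables of $W$ in the proper literals of~$\alpha$. By (W2), it
    agrees with $a_\beta$ on those in the proper literals of~$\beta$.
    Every other occurrence of a variable $\dot x\in W$ in
    $\widehat\alpha$ or $\widehat\beta$ has the form $\chi_h(\dot x)$,
    where only the color matters. Thus $a$ satisfies both conjuncts.
  \end{proof}

  For $\psi=\phi$ the set $W$ is empty, and $c$ is the empty map
  $\emptyset$. By the two claims,
  \[
    \phi^*=\exists h\,(\op{onto}(h)\land\phi^\emptyset)
  \]
  is equivalent to $\phi$ on all sufficiently large structures.

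  \subparagraph*{Counting Quantifiers and Variables.}

  The formula $\phi^*$ has no new free variables, and it binds only
  variables from $\sbound(\phi)\cup V$. Let $s=\sqr(\phi)$, and
  consider a leaf of $\phi$ below $d\le s$ strong quantifiers. In
  $\phi^*$, each of its translations lies below these $d$ quantifiers
  and $\exists h$, and below no others. If the leaf is a literal, it
  contributes rank at most $1+d+r+\rho\le s+K$. If it is a
  formula~$\theta$, then $d\ge1$ and $\sqr(\theta)\le s-d$, so it
  contributes at most
  \[
    1+d+2(s-d)+K\le2s+K.
  \]
  The conjunct $\op{onto}(h)$ contributes $2+\rho\le K$. This
  proves~\eqref{eq-goal}.

  All steps are effective. In particular, the threshold in
  Lemma~\ref{lem-hash} is computable from $k$, because Chebyshev's
  bound holds with an explicit constant.
\end{proof}

\begin{remark}\label{rem-mixed}
  It matters that Step~I colors strong variables too, since
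  Definition~\ref{def-weak} permits inequalities $\dot x\neq y$ with a
  strong~$y$. The arXiv proof in~\cite{BT} rewrites such a literal as
  $\exists v\,(v=\dot x\land v\neq y)$, and it rewrites $P\dot x$ in
  the same way. In $\exists\dot x\,(P\dot x\land\dot x\neq y)$, this
  puts $\dot x$ into equalities on both sides of a conjunction. The
  quantifier is then no longer weak, so the later steps of that proof
  do not apply as written. In our proof the inequality becomes
  $c(\dot x)\neq\chi_h(y)$ and needs no special treatment.
\end{remark}

\section{Consequences for Parameterized Problems}\label{sec-apply}

A computable family $(\phi_k)_{k\in\mathbb N}$ of arithmetic sentences
\emph{describes} the parameterized problem of deciding, for a
structure $\mathcal A$ and a parameter $k$, whether
$\mathcal A\models\phi_k$. Such a problem lies in
$\text{para-AC}^0$ if the family has bounded quantifier
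rank~\cite{CFH}. It lies in $\text{para-AC}^{0\uparrow}$ if the family
uses a bounded number of variables \cite[Theorem~2.3]{BT}. Neither
fact was needed above. Together with Theorem~\ref{thm-main}, they give
the criterion behind the applications in~\cite{BT}.

\begin{corollary}[\cite{BT}]
  Let a computable family $(\phi_k)_{k\in\mathbb N}$ of arithmetic
  sentences in negation normal form describe a problem~$Q$. If
  $\sqr(\phi_k)$ is bounded, then $Q\in\text{\normalfont para-AC}^0$.
  If $|\sbound(\phi_k)|$ is bounded, then
  $Q\in\text{\normalfont para-AC}^{0\uparrow}$.
\end{corollary}

\begin{proof}
  The family $(\phi_k')_{k\in\mathbb N}$ from Theorem~\ref{thm-main}
  is computable and describes~$Q$. It has bounded quantifier rank in
  the first case and boundedly many variables in the second.
\end{proof}

\section{Conclusion}

Each of the two conditions in the definition of weakness has one job
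in our proof. Condition (W1) confines a weak variable to an
existential part, where a bounded witness exists and one hash function
can separate its elements. Condition (W2) lets us merge values that
were chosen independently for the two sides of a conjunction. Nothing
else about the shape of the formula is needed, which is why the normal
forms can be dropped.

The factor $2$ in the rank bound arises because each existential or
universal part chooses its own hash function. We do not know whether
it can be lowered to~$1$.

\end{document}
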